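\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cm}{\mathscr{C}}
\newcommand{\bdd}{\mathrm{b}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\,\cdot\,}

\begin{document}

\title{A direct construction of anti-plane shear fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Walsh, and Wheeler on global curves of anti-plane shear fronts, using neither center manifolds nor bifurcation theory. The proof also shows that the odd monotone fronts are unique and form a real-analytic graph over the loading parameter. One assertion of the original theorem, that the load tends to infinity along the curve, requires a growth condition. We identify this condition and prove that it is necessary and sufficient.
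\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible elastic body occupy the slab $\Omega\times\R$, where
\[
\Omega:=\R\times\Omega',\qquad \Omega':=(-\tfrac\pi2,\tfrac\pi2),
\]
and let its two faces be clamped. In an \emph{anti-plane shear}, the point $(x,y,z)$ moves to $(x,y,z+u(x,y))$. These deformations are a standard testing ground in finite elasticity; see the survey \cite{horgan}. An equilibrium is called a \emph{front} if $u$ approaches different profiles at the two ends of $\Omega$.

Chen, Walsh, and Wheeler \cite{cww} constructed a curve of fronts that starts at the undeformed state and reaches arbitrarily large shear. They obtain small fronts from a center manifold theorem \cite{center} and continue them by a global bifurcation theorem for monotone fronts \cite{fronts}. To apply these two results they need a period map analysis of the limiting states, a second-order expansion of a principal eigenvalue, and a study of nodal properties based on Serrin's corner lemma. Hogancamp \cite{hogancamp} has treated localized equilibria by related methods.

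None of these tools is used here. Under the hypotheses of \cite{cww}, the material stiffens under shear while the force per unit displacement does not increase. On the half-strip
\[
\Omega^+:=(0,\infty)\times\Omega'
\]
the problem is therefore sublinear in the sense of Brezis and Oswald \cite{bo} and D\'iaz and Sa\'a \cite{ds}, and its positive solutions obey a comparison principle. We construct the front at each load by minimizing the energy on long rectangles. Comparison gives its symmetry, monotonicity, uniqueness, and continuous dependence on the load. Picone's inequality shows that the linearized operator is invertible, and the ordinary implicit function theorem then gives analyticity.

The nearest precedent we know for the construction is due to Gui, Xie, and Xu \cite{gxx}. They obtain a front for a semilinear equation in a strip by reflecting a positive solution in the half-strip, in the spirit of the saddle solution of \cite{dfp}. De Regibus and Ruiz \cite{dr} find monotone fronts of semilinear equations by minimizing on truncated cylinders. The individual techniques below are classical, and we name their sources as they appear.

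\subsection{The model}

For a generalized neo-Hookean material, the strain energy density of an anti-plane shear is a function $\W(|\nabla u|^2)$, and the equilibrium equations reduce to a scalar one \cite{horgan}. With an axial body force $-b(u,\lambda)$ depending on a loading parameter $\lambda$, the problem is
\begin{equation}\label{problem}
\left\{\begin{aligned}
\nabla\cdot\big(\W'(|\nabla u|^2)\nabla u\big)-b(u,\lambda)&=0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Fix $\alpha\in(0,1)$, and let $C_\bdd^{k+\alpha}$ denote the functions with finite $C^{k+\alpha}$ norm. By an \emph{odd monotone front} we mean a solution $u\in C_\bdd^{3+\alpha}(\overline\Omega)$ of \eqref{problem} that is odd in $x$ and has $u_x>0$ in $\Omega$.

\subsection{Structural assumptions}

Our hypotheses are those of \cite{cww}. First,
\begin{equation}\label{odd}
\W\text{ and }b\text{ are real analytic, and }b(\ph,\lambda)\text{ is odd.}
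\end{equation}
Near the origin,
\begin{equation}\label{taylor}
\begin{aligned}
\W(q)&=q+w_1q^2+O(|q|^3),\\
b(t,\lambda)&=-(1+\lambda)t+b_2t^3+O\big((|t|+|\lambda|^{1/2})^4\big),
\end{aligned}
\qquad\text{with } b_2+2w_1>0.
\end{equation}
The strain energy satisfies
\begin{equation}\label{elliptic}
\big(\W'(q)+2q\W''(q)\big)'>0\qquad\text{for }q>0,
\end{equation}
and the force satisfies
\begin{equation}\label{force}
\left\{\begin{aligned}
&b(\ph,\lambda)\text{ is convex and strictly decreasing on }(0,\infty)&&\text{if }\lambda\ge0,\\
&b(t,\ph)\text{ is strictly decreasing and unbounded on }[0,\infty)&&\text{if }t>0,\\
&b_t(0,\lambda)<-1&&\text{if }\lambda>0.
\end{aligned}\right.
\end{equation}
The basic example is $\W(q)=q+w_1q^2$ with $w_1>0$, and $b(t,\lambda)=-(1+\lambda)t$.

We will see in Section~\ref{reformulation} that the loads $\lambda\ge0$ for which
\begin{equation}\label{growth}
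\lim_{t\to\infty}\frac{|b(t,\lambda)|}{t}<\lim_{q\to\infty}\W'(q)
\end{equation}
form an interval $[0,\lambda^*)$ with $0<\lambda^*\le\infty$. The left side of \eqref{growth} is always finite. Hence $\lambda^*=\infty$ whenever $\W'$ is unbounded, which covers the basic example and every admissible polynomial $\W$. The same is true whenever $b=o(t)$ as $t\to\infty$ for each $\lambda$.

\subsection{Main results}

\begin{theorem}[Global curve of fronts]\label{main}
Assume \eqref{odd}--\eqref{force}. Then \eqref{problem} has a curve of solutions
\[
\cm=\{(u(\lambda),\lambda):0<\lambda<\lambda^*\}\subset C_\bdd^{3+\alpha}(\overline\Omega)\times(0,\infty),
\]
with $u(\lambda)\to0$ in $C_\bdd^{3+\alpha}(\overline\Omega)$ as $\lambda\to0+$, for which the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{partmono} \textup{(Symmetry and monotonicity)} The function $u(\lambda)$ is a front, odd in $x$ and even in $y$, with
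\[
\partial_xu(\lambda)>0\ \text{ in }\Omega,\qquad \partial_yu(\lambda)<0\ \text{ in }(0,\infty)\times(0,\tfrac\pi2].
\]
\item\label{partblow} \textup{(Unboundedness)} $\|\partial_yu(\lambda)\|_{C^0}\to\infty$ as $\lambda\to\lambda^*$.
\item\label{partanalytic} \textup{(Analyticity)} The map $\lambda\mapsto u(\lambda)$ is real analytic.
\item\label{partunique} \textup{(Uniqueness)} Every odd monotone front with $\lambda>0$ lies on $\cm$. In particular, there is none with $\lambda\ge\lambda^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Put $\lambda(s)=s$ if $\lambda^*=\infty$, and $\lambda(s)=\lambda^*s/(1+s)$ otherwise. When $\lambda^*=\infty$, parts \ref{partmono}--\ref{partanalytic} give every conclusion of \cite[Theorem~1.1]{cww}. When $\lambda^*<\infty$, they give every conclusion except $\lambda(s)\to\infty$, and by \ref{partunique} that conclusion is then false for every curve of odd monotone fronts. Thus the original statement is proved in all cases in which it is true. We also find that the curve has no turning points, a question left open in \cite{cww}.
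\end{remark}

\begin{remark}
The case $\lambda^*<\infty$ does occur. Take
\[
\W(q)=2q+2-2\sqrt{1+q},\qquad b(t,\lambda)=-(1+\lambda)t.
\]
Then $w_1=\frac14$, $b_2=0$, and $\W'+2q\W''=2-(1+q)^{-3/2}$, so \eqref{odd}--\eqref{force} hold. The limit $U>0$ of an odd monotone front as $x\to\infty$ satisfies $-2U_{yy}>(1+\lambda)U$ in $\Omega'$ and vanishes on $\partial\Omega'$. Integrating against $\cos y$ gives $\lambda<1$.

The discrepancy comes from the proof of \cite[Proposition~3.1]{cww}, where the period map is shown to start below $\pi$ and to increase, but not to reach $\pi$. Our references are to the arXiv version of \cite{cww}, which we have not compared with the journal version.
\end{remark}

Section~\ref{prelim} fixes notation and states the textbook elliptic theory that we use. Section~\ref{compsection} contains Picone's inequality and the comparison principle. The fronts are constructed in Section~\ref{existsection}, and in Section~\ref{curvesection} we study their dependence on $\lambda$ and deduce Theorem~\ref{main}.

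\section{Preliminaries}\label{prelim}

\subsection{Reformulation}\label{reformulation}

Set $a(p):=\W'(p^2)$ and $g(t,\lambda):=-b(t,\lambda)/t$, extended smoothly to $t=0$. The equation becomes
\begin{equation}\label{pde}
\nabla\cdot\big(a(|\nabla u|)\nabla u\big)+g(u,\lambda)u=0.
\end{equation}
Condition \eqref{elliptic} says that $(q^{3/2}\W'')'>0$, so $\W''(q)>0$ for $q>0$. Therefore
\begin{equation}\label{aprop}
a(0)=1,\qquad a'(p)>0\quad\text{for }p>0.
\end{equation}
By \eqref{odd}--\eqref{force}, for $\lambda\ge0$ the function $g$ is positive, even in $t$, nonincreasing in $|t|$, and nondecreasing in $\lambda$. For fixed $t>0$ it tends to infinity with $\lambda$. Moreover,
\begin{equation}\label{gprop}
0\le-b_t(t,\lambda)\le g(t,\lambda),\qquad g(0,0)=1,\qquad g(0,\lambda)>1\quad\text{for }\lambda>0.
\end{equation}

By monotonicity, \eqref{growth} is equivalent to
\begin{equation}\label{growth2}
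g(N,\lambda)<a(N)\qquad\text{for some }N>0.
\end{equation}
This holds at $\lambda=0$, is an open condition on $\lambda$, and persists when $\lambda$ is decreased. It thus defines an interval $[0,\lambda^*)$, as claimed.

A \emph{solution in $D$} will mean a function in $C^2_\bdd(\overline D)$ satisfying \eqref{pde}, with no boundary condition implied. When $D=\Omega'$, it is a function of $y$ alone. An odd monotone front $u$ is a positive solution in $\Omega^+$. By monotonicity and the Arzel\`a--Ascoli theorem, its translates $u(\ph+r,\ph)$ converge in $C^3_\loc(\overline\Omega)$ as $r\to\infty$. The limit $U=U(y)$ is a positive solution in $\Omega'$ that vanishes on $\partial\Omega'$, and $|u|\le U$. We call $U$ the \emph{limiting state} of $u$. The limit at the other end is $-U$, so $u$ is indeed a front.

\subsection{Function spaces and elliptic theory}

Since $b$ is odd, reflection lets us work in the whole plane and avoid boundary estimates. Let
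\[
\X\subset C_\bdd^{3+\alpha}(\R^2),\qquad \Y\subset C_\bdd^{1+\alpha}(\R^2)
\]
be the closed subspaces of functions that are odd across each of the lines $x=0$ and $y=\pm\frac\pi2$. These functions vanish on $\partial\Omega$ and are determined by their values in $\Omega^+$. The left side of \eqref{pde} defines a real-analytic map $\F\colon\X\times(0,\infty)\to\Y$. Its linearization at $u$ is
\begin{equation}\label{linearized}
L_uv:=\nabla\cdot(A_u\nabla v)-b_t(u,\lambda)v,\qquad
A_u:=a(|\nabla u|)I+2\W''(|\nabla u|^2)\nabla u\otimes\nabla u.
\end{equation}

Apart from the strong maximum principle, we need two standard facts about uniformly elliptic equations.
\begin{enumerate}[label=\rm(E\arabic*)]
\item\label{E1} Let $\mathcal A\colon\R^2\to\R^2$ be smooth with bounded, uniformly positive definite Jacobian, and let $f\colon\R\to\R$ be smooth with $f'$ bounded. Then every weak solution $u\in H^1_\loc(\R^2)$ of $\nabla\cdot\mathcal A(\nabla u)+f(u)=0$ is smooth. Each norm $\|u\|_{C^j(\R^2)}$ is bounded in terms of $j$, $\mathcal A$, $\|u\|_{C^1(\R^2)}$, and local bounds on $f$ and its derivatives. This is the usual interior regularity theory: difference quotients, the De Giorgi--Nash estimate for $\nabla u$, and then Schauder estimates \cite[Chapters 6, 8, and 13]{gt}.
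\item\label{E2} Let $L=a^{ij}\partial_{ij}+\beta^i\partial_i+c$ be uniformly elliptic with coefficients in $C_\bdd^{1+\alpha}(\R^2)$. Then
\[
\|v\|_{C^{3+\alpha}}\le C\big(\|Lv\|_{C^{1+\alpha}}+\|v\|_{C^0}\big)\qquad\text{for }v\in C_\bdd^{3+\alpha}(\R^2),
\]
with $C$ depending only on $\alpha$, the ellipticity constant, and the norms of the coefficients. If $c\le-1$, then $L\colon C_\bdd^{3+\alpha}(\R^2)\to C_\bdd^{1+\alpha}(\R^2)$ is invertible \cite[Chapter~4]{krylov}.
\end{enumerate}

\section{Comparison principles}\label{compsection}

We start with a classical inequality.

\begin{lemma}[Picone's inequality]\label{picone}
If $u$ is a positive solution in $D$ and $\phi\in H_0^1(D)$, then
\[
\int_Du^2\Big|\nabla\frac\phi u\Big|^2\le\int_D\Big(a(|\nabla u|)|\nabla\phi|^2-g(u,\lambda)\phi^2\Big).
\]
\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(D)$, test \eqref{pde} with $\phi^2/u$, and use $a\ge1$ together with
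\[
\nabla u\cdot\nabla(\phi^2/u)=|\nabla\phi|^2-u^2|\nabla(\phi/u)|^2.
\]
The general case follows by density and Fatou's lemma.
\end{proof}

The next estimate accounts for both the blowup of the shear and the absence of fronts beyond $\lambda^*$.

\begin{corollary}[Lower bound on the shear]\label{shear}
If $u$ is an odd monotone front with load $\lambda>0$ and $\|u_y\|_{C^0}\le m$, then $g(2m,\lambda)\le a(m)$.
\end{corollary}

\begin{proof}
The limiting state satisfies $|U_y|\le m$, and hence $0<U\le2m$ in $\Omega'$. Lemma~\ref{picone}, applied to $U$ with $\phi=\cos y$, gives $0\le\frac\pi2\big(a(m)-g(2m,\lambda)\big)$.
\end{proof}

For the comparison principle we use the test functions of \cite{bo,ds}, shifted by $\eps$ as in \cite{lindqvist}. Versions for other non-homogeneous operators can be found in \cite{bt,takac}.

\begin{proposition}[Comparison]\label{comparison}
Let $D$ be a bounded open rectangle, the interval $\Omega'$, or the half-strip $\Omega^+$. Let $u$ and $v$ be positive solutions in $D$ with respective loads $0\le\lambda\le\mu$. If $D=\Omega^+$, assume also that $u_x,v_x\ge0$. If $u\le v$ on $\partial D$, then $u\le v$ in $D$.
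\end{proposition}

\begin{proof}
For $0<\eps<1$ write $u_\eps=u+\eps$ and $v_\eps=v+\eps$, and abbreviate $a_u=a(|\nabla u|)$ and $a_v=a(|\nabla v|)$. The Lipschitz vector field
\[
Z_\eps:=(u_\eps^2-v_\eps^2)_+\Big(a_u\frac{\nabla u}{u_\eps}-a_v\frac{\nabla v}{v_\eps}\Big)
\]
vanishes on $\partial D$ and outside $G:=\{u>v\}$. In $G$, the equations for $u$ and $v$ give
\begin{align*}
\nabla\cdot Z_\eps={}&(a_u-a_v)\big(|\nabla u|^2-|\nabla v|^2\big)
+(a_uv_\eps^2+a_vu_\eps^2)\Big|\frac{\nabla u}{u_\eps}-\frac{\nabla v}{v_\eps}\Big|^2\\
&+(u_\eps^2-v_\eps^2)\Big(g(v,\mu)\frac v{v_\eps}-g(u,\lambda)\frac u{u_\eps}\Big).
\end{align*}
The right side is bounded below uniformly in $\eps$. Let $S$ be its value at $\eps=0$. By the monotonicity of $a$ and $g$, all three terms of $S$ are nonnegative in $G$.

If $D$ is bounded, the divergence theorem and Fatou's lemma yield $\int_GS\le0$. If $D=\Omega^+$, then $u_x,v_x\ge0$ implies that the first component of $Z_\eps$ is at most $a_uu_\eps u_x\le Cu_x$. The same argument now yields
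\[
\int_{G\cap\{x<r\}}S\le C\int_{\Omega'}u_x(r,y)\,dy\qquad\text{for all }r>0.
\]
The left side is nondecreasing in $r$, while the right side is integrable over $r\in(0,\infty)$ because $u$ is bounded. So in every case $S=0$ in $G$.

It follows that $|\nabla u|=|\nabla v|$ and $\nabla u/u=\nabla v/v$ in $G$. Since $u>v$ there, both gradients vanish in $G$. Thus $(u-v)_+$ is constant in $D$, and it is zero on $\partial D$.
\end{proof}

\section{Existence theory}\label{existsection}

Throughout this section, $0<\lambda\le\Lambda<\lambda^*$. By \eqref{growth2} there are $N>0$ and $k\in(0,1)$, depending only on $\Lambda$, such that
\begin{equation}\label{gap}
g(N,\Lambda)<k^2a(N).
\end{equation}
Define
\[
\delta:=\frac{(1-k)\pi}4,\qquad M:=\frac N{k\sin\delta},\qquad K:=g(0,\Lambda)+1.
\]
Choose a smooth, nondecreasing, eventually constant function $\tilde a$ on $[0,\infty)$ that equals $a$ on $[0,\sqrt KM]$. Note that this interval contains $N$. We put $\tau(p):=p\tilde a(p)$, so that $1\le\tilde a\le\tau'\le C$. The Jacobian of $\xi\mapsto\tilde a(|\xi|)\xi$ has eigenvalues $\tilde a$ and $\tau'$, and $b_t$ is bounded by \eqref{gprop}. Hence \ref{E1} applies to the truncated equation
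\begin{equation}\label{truncated}
\nabla\cdot\big(\tilde a(|\nabla u|)\nabla u\big)+g(u,\lambda)u=0.
\end{equation}
We will solve it on the rectangles $R_\ell:=(0,\ell)\times\Omega'$.

\subsection{Uniform bounds}

The following lemma shows that the truncation has no effect. The gradient bound is a $P$-function argument in the manner of Payne and Philippin \cite{pp}; such an argument is also used in \cite{cww}. We replace the potential in the usual $P$-function by the larger quantity $Ku^2/2$, so that the second derivative test suffices.

\begin{lemma}[A priori bounds]\label{bounds}
Let $u$ be a smooth solution of \eqref{truncated} in $\R^2$ that is positive in $R_\ell$ and odd across each of its sides. Then $|u|\le M$ and $|\nabla u|\le\sqrt KM$.
\end{lemma}

\begin{proof}
Let $\psi(y):=\cos(k|y|+\delta)$. For $|y|\le\frac\pi2$ the argument of the cosine lies in $[\delta,\frac\pi2-\delta]$. Hence $\psi\ge\sin\delta$, and $|\psi'|\ge k\sin\delta$ for $y\ne0$. The maximum $\theta$ of $u/\psi$ over $\overline{R_\ell}$ is attained at an interior point. There $y\neq0$, since a smooth function cannot touch the concave corner of $\theta\psi$ from below. At this point
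\[
u_x=0,\qquad p:=|u_y|=\theta|\psi'|,\qquad u_{xx}\le0,\qquad u_{yy}\le-k^2u.
\]
If $\theta\ge M$, then $u\ge N$ and $p\ge N$ there, and \eqref{gap} leads to the contradiction
\[
0=\tilde a(p)u_{xx}+\tau'(p)u_{yy}+g(u,\lambda)u\le\big(g(N,\Lambda)-k^2a(N)\big)u<0.
\]
Therefore $|u|\le\theta<M$.

Next let $E(p):=\int_0^ps\tau'(s)\,ds\ge p^2/2$. The function
\[
P:=E(|\nabla u|)+\tfrac12Ku^2
\]
is doubly periodic, so it attains its maximum over $\R^2$. It is enough to show that $\nabla u=0$ at a maximum point, for then $|\nabla u|^2\le2P\le KM^2$ everywhere.

Suppose not. Translate and rotate coordinates so that the maximum is at the origin and $\nabla u(0)=(p,0)$ with $p>0$. Subscripts $1,2$ will denote derivatives in the new coordinates. Near the origin, $Q:=E(u_1)+\frac12Ku^2$ is at most $P$, with equality at $0$. So $Q$ has a local maximum at $0$. We have
\[
Q_1=u_1\big(\partial_1[\tau(u_1)]+Ku\big),\qquad Q_2=u_1\tau'(u_1)u_{12}+Kuu_2.
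\]
At the origin, therefore, $\tau'u_{11}=-Ku$ and $u_{12}=0$, and
\begin{equation}\label{second}
0\ge Q_{11}=p\big(\partial_1^2[\tau(u_1)]+Kp\big),\qquad
0\ge Q_{22}=\tau'\,(pu_{122}-u_{11}u_{22}).
\end{equation}
Equation \eqref{truncated} at the origin reads $\tilde au_{22}=(K-g)u$, whence $uu_{22}\ge0$.

Along the $x_1$-axis $u_2=O(x_1^2)$, and so $\tilde a(|\nabla u|)u_1=\tau(u_1)+O(x_1^4)$. Differentiate \eqref{truncated} in $x_1$ and evaluate at the origin. Using \eqref{second} and $\tau'=\tilde a+p\tilde a'$, we find
\begin{align*}
0&=\partial_1^2[\tau(u_1)]+\tilde a'u_{11}u_{22}+\tilde au_{122}-b_tp\\
&\le-(K+b_t)p+\frac{\tau'u_{11}u_{22}}p
=-(K+b_t)p-\frac{Kuu_{22}}p.
\end{align*}
This is impossible, since $K+b_t\ge1$ by \eqref{gprop}.
\end{proof}

\subsection{Construction of the fronts}

\begin{proposition}[Existence and uniqueness]\label{existence}
For each $\lambda\in(0,\lambda^*)$ there is exactly one odd monotone front $u(\lambda)$. It extends to an element of $\X$ and satisfies Theorem~\ref{main}\ref{partmono}. Moreover, for each $\Lambda<\lambda^*$,
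\begin{equation}\label{C4}
\sup_{0<\lambda\le\Lambda}\|u(\lambda)\|_{C^4(\R^2)}<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition~\ref{comparison} on $\Omega^+$. For existence, consider the energy
\[
J(u):=\int_{R_\ell}\Big(\int_0^{|\nabla u|}s\tilde a(s)\,ds-\int_0^usg(s,\lambda)\,ds\Big)\,dx\,dy,\qquad u\in H_0^1(R_\ell).
\]
By the monotonicity of $\tilde a$ and $g$,
\[
2J(u)\ge a(N)\|\nabla u\|_{L^2}^2-g(N,\Lambda)\|u\|_{L^2}^2-C\ell.
\]
So $J$ is coercive, by \eqref{gap} and Poincar\'e's inequality $\|u\|_{L^2}\le\|u_y\|_{L^2}$. Its first term is convex and continuous, and its second is weakly continuous. Hence $J$ has a minimizer $u^\ell$, which we may take nonnegative because $J(|u|)=J(u)$. For $\varphi=\sin(\pi x/\ell)\cos y$,
\[
2J(\eps\varphi)=\eps^2\big(1+\pi^2/\ell^2-g(0,\lambda)\big)\|\varphi\|_{L^2}^2+o(\eps^2).
\]
As $g(0,\lambda)>1$, the minimum is negative for all large $\ell$, and then $u^\ell\not\equiv0$.

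Repeated odd reflection extends $u^\ell$ to a weak solution of \eqref{truncated} in $\R^2$. It is smooth by \ref{E1}, and positive in $R_\ell$ by the strong maximum principle. By Lemma~\ref{bounds} it solves \eqref{pde}. By that lemma and \ref{E1}, each of its $C^j$ norms is bounded in terms of $j$ and $\Lambda$ alone.

We now apply Proposition~\ref{comparison} to $u^\ell$ with four choices of $v$. The last two are the reflections from the method of moving planes \cite{gnn}. In each case the boundary inequality holds because, on each side of the rectangle, either $u^\ell=0$ or $u^\ell=v$.
\begin{enumerate}[label=\rm(\roman*)]
\item Take $v=u^{\ell'}$ on $R_\ell$, where $\ell'\ge\ell$. This gives $u^\ell\le u^{\ell'}$ in $R_\ell$.
\item Take $v=u^\ell(x,-y)$ on $R_\ell$. This shows that $u^\ell$ is even in $y$.
\item Take $v=u^\ell(2c-x,y)$ on $(0,c)\times\Omega'$, where $0<c\le\ell/2$. Then $u^\ell\le v$ with equality at $x=c$, so $u^\ell_x(c,y)\ge0$ for $y\in\Omega'$.
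\item Take $v=u^\ell(x,2c-y)$ on $(0,\ell)\times(c,\frac\pi2)$, where $0<c<\frac\pi2$. In the same way, $u^\ell_y(x,c)\le0$ for $0<x<\ell$.
\end{enumerate}

Along a sequence $\ell\to\infty$, the $u^\ell$ converge in $C^\infty_\loc(\R^2)$ to a solution $u\in\X$ obeying the same $C^j$ bounds. By (i) it is positive in $\Omega^+$, and by (ii) it is even in $y$. The derivative $u_x$ is even across $x=0$, and $u_y$ is even across $y=\frac\pi2$. So (iii) and (iv) give
\[
u_x\ge0\ \text{ in }\Omega,\qquad u_y\le0\ \text{ in }(0,\infty)\times(0,\pi).
\]
Neither derivative vanishes identically in its region, since $u$ is positive in $\Omega^+$ and zero on $\partial\Omega^+$. Both solve $L_uv=0$, so the strong maximum principle makes both inequalities strict.
\end{proof}

\section{The global curve}\label{curvesection}

\subsection{Continuity}

Let $U(\lambda)$ be the limiting state of $u(\lambda)$, and set $u(0):=0$ and $U(0):=0$.

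\begin{lemma}[Continuity]\label{continuity}
The map $\lambda\mapsto u(\lambda)$ is continuous from $[0,\lambda^*)$ to $\X$.
\end{lemma}

\begin{proof}
Let $\lambda_n\to\lambda\in[0,\lambda^*)$, and write $u_n,U_n,u,U$ for the corresponding functions. It suffices to prove convergence along a subsequence. By \eqref{C4} we may assume that $u_n\to\bar u$ in $C^3_\loc(\R^2)$ and $U_n\to\bar U$ in $C^2(\overline{\Omega'})$. The limits are solutions with load $\lambda$, and $\bar u_x\ge0$ and $|\bar u|\le\bar U$ in $\Omega$.

We claim that $\bar u=u$ and $\bar U=U$. If $\lambda>0$, Proposition~\ref{comparison} gives $u_n\ge u(\lambda/2)$ in $\Omega^+$ for large $n$. So $\bar u$ and $\bar U$ are positive in $\Omega^+$ and $\Omega'$, respectively, and the same proposition proves the claim. If $\lambda=0$, then
\[
\int_{\Omega'}a(|\bar U_y|)\bar U_y^2=\int_{\Omega'}g(\bar U,0)\bar U^2\le\int_{\Omega'}\bar U^2\le\int_{\Omega'}\bar U_y^2.
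\]
By \eqref{aprop} this forces $\bar U=0$, and hence $\bar u=0$.

For $x\ge r>0$ and $y\in\Omega'$, we have $u_n(r,y)\le u_n(x,y)\le U_n(y)$, and likewise for $u$. Together with the claim, this gives
\[
\limsup_{n\to\infty}\|u_n-u\|_{C^0(\R^2)}\le\|U-u(r,\ph)\|_{C^0(\Omega')}.
\]
The right side tends to zero as $r\to\infty$, so $u_n\to u$ uniformly. Interpolation with \eqref{C4} gives convergence in $\X$.
\end{proof}

\subsection{Non-degeneracy}

The next proof combines the usual passage to limiting operators \cite{volpert} with a cutoff argument of the kind used in \cite{bcn}.

\begin{lemma}[Invertibility]\label{invertible}
If $0<\lambda<\lambda^*$ and $u=u(\lambda)$, then $L_u\colon\X\to\Y$ is invertible.
\end{lemma}

\begin{proof}
Let $K=g(0,\lambda)+1$. By \eqref{gprop} and \ref{E2}, the operator $L_u-K$ is invertible between the full H\"older spaces. It commutes with the three reflections, so it is also invertible from $\X$ to $\Y$. By the method of continuity \cite[Theorem~5.2]{gt}, it remains to prove that
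\[
\|v\|_\X\le C\|(L_u-\sigma)v\|_\Y\qquad\text{for all }v\in\X\text{ and }\sigma\in[0,K].
\]

If this fails, there are $\sigma_n\to\sigma\ge0$ and $v_n$ with $\|v_n\|_\X=1$ and $(L_u-\sigma_n)v_n\to0$ in $\Y$. By \ref{E2} and symmetry, $|v_n(x_n,y_n)|$ is bounded away from zero for some points $(x_n,y_n)\in\Omega^+$. After passing to a subsequence, we are in one of two cases. If $x_n$ is bounded, let $v$ be a $C^3_\loc$ limit of $v_n$, and put $(w,D):=(u,\Omega^+)$. If $x_n\to\infty$, let $v$ be a $C^3_\loc$ limit of $v_n(\ph+x_n,\ph)$, and put $(w,D):=(U(\lambda),\Omega)$. In both cases $w$ is a nonconstant positive solution in $D$, the function $v$ is bounded, and
\[
L_wv=\sigma v\ \text{ in }D,\qquad v=0\ \text{ on }\partial D,\qquad v\not\equiv0\ \text{ in }D.
\]

Let $\eta:=(1-|x|/r)_+$ and $\phi:=\eta v\in H^1_0(D)$. Testing the equation with $\eta^2v$ gives
\[
\int_D\big(A_w\nabla\phi\cdot\nabla\phi+b_t(w,\lambda)\phi^2\big)
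=\int_D\big(v^2A_w\nabla\eta\cdot\nabla\eta-\sigma\phi^2\big)\le\frac Cr.
\]
Since $b_t\ge-g$, it follows from \eqref{linearized} and Lemma~\ref{picone} that
\[
\int_D\Big(w^2\Big|\nabla\frac\phi w\Big|^2+2\W''(|\nabla w|^2)(\nabla w\cdot\nabla\phi)^2\Big)\le\frac Cr.
\]
Let $r\to\infty$. By Fatou's lemma, both of these nonnegative terms vanish identically when $\phi$ is replaced by $v$. The first shows that $v=cw$ for a constant $c$. The second then gives $c^2\W''(|\nabla w|^2)|\nabla w|^4\equiv0$. As $w$ is nonconstant and $\W''>0$ on $(0,\infty)$, we get $c=0$, contradicting $v\not\equiv0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{existence} defines $\cm$ and gives \ref{partmono}. Lemma~\ref{continuity} shows that $u(\lambda)\to0$ as $\lambda\to0+$.

By Lemma~\ref{invertible} and the analytic implicit function theorem \cite[Section~4.5]{buffoni}, the zero set of $\F$ near any point of $\cm$ is the graph of a real-analytic function of $\lambda$. By Lemma~\ref{continuity}, that function locally coincides with $u(\lambda)$. This proves \ref{partanalytic}.

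Suppose that $u$ is an odd monotone front with load $\lambda>0$, and let $m=\|u_y\|_{C^0}>0$. Corollary~\ref{shear} gives $g(2m,\lambda)\le a(m)<a(2m)$. So $\lambda<\lambda^*$ by \eqref{growth2}, and $u=u(\lambda)$ by Proposition~\ref{existence}. This proves \ref{partunique}.

Finally, suppose that $\|\partial_yu(\lambda_n)\|_{C^0}\le m$ along a sequence $\lambda_n\to\lambda^*$. Then $g(2m,\lambda_n)\le a(m)$ by Corollary~\ref{shear}. If $\lambda^*=\infty$, this contradicts $g(2m,\lambda_n)\to\infty$. If $\lambda^*<\infty$, it gives $g(2m,\lambda^*)\le a(m)<a(2m)$. Then \eqref{growth2} holds at $\lambda^*$, contrary to the definition of $\lambda^*$. This proves \ref{partblow}.
\end{proof}

\end{document}
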